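\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title[Nets of arbitrary degree]{Nets of arbitrary degree: classification and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the monodromy on the first cohomology of the Milnor fiber of every $(3,q)$-net in the complex projective plane, with no restriction on $q$ or on the multiple points. Its characteristic polynomial is $(t-1)^{3q-1}(t^2+t+1)^{\beta_3}$, where the Aomoto--Betti number $\beta_3$ is $2$ for pull-backs of the Ceva arrangement and $1$ otherwise. Thus the Papadima--Suciu formula holds for all $3$-nets. We also show that a net whose Latin square has a proper quotient of order at least $9$ is algebraic or of tetrahedron type.
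\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $d$ lines in $\PP^2\C$, not all through one point, forming an arrangement $\A$ with reduced equation $Q=0$ and complement $M$. Its Milnor fiber $F=\{Q=1\}\subset\C^3$ carries the monodromy $x\mapsto \exp(2\pi i/d)x$. Write $\Delta_\A(t)$ for the characteristic polynomial of the induced operator on $H^1(F,\C)$. Whether the intersection lattice determines $\Delta_\A$ is a long-standing problem.

The basic examples with non-trivial monodromy are the $3$-nets. Libgober \cite{L} proved that there are no others when all points have multiplicity at most three. Dimca, Ibadula and M\u{a}cinic \cite{DIM} proved that nets also account for all non-trivial monodromy for up to $14$ lines with multiplicities at most five, and they classified nets of small degree. Papadima and Suciu \cite{PS2} conjectured a formula for $\Delta_\A$ in terms of the Aomoto--Betti numbers $\beta_2$ and $\beta_3$. They proved its part concerning cube roots of unity when no point has multiplicity $6,9,12,\dots$. The part involving $\beta_2$ is false in general \cite{Yo}. Recently Xie, Yu and Zheng \cite{XYZ} showed that all eigenvalues have order at most five.

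These results do not determine $\Delta_\A$ for the nets themselves, since lines of one class may meet with any multiplicity. The main result of this paper does so.

\begin{theorem}\label{main}
Let $\A$ be a $(3,q)$-net with $q\ge2$. Then $\beta_3(\A)\in\{1,2\}$ and
\[
\Delta_\A(t)=(t-1)^{3q-1}(t^2+t+1)^{\beta_3(\A)}.
\]
Moreover, $\beta_3(\A)=2$ if and only if
\begin{equation}\label{ceva}
Q=(g_1^3-g_2^3)(g_2^3-g_3^3)(g_3^3-g_1^3)
\end{equation}
for three forms $g_1,g_2,g_3$ of degree $q/3$ with no common zero in $\PP^2\C$.
\end{theorem}

As $\chi(F)=d\,\chi(M)$, all Betti numbers of the Milnor fiber of a $3$-net are therefore combinatorial.

The proof rests on the following observation: a quotient of the Latin square of a net is again realized by collinear triples, this time in a space of polynomials. Section 2 studies these realizations and draws a classification result from them, Theorem \ref{class}. Korchm\'aros, Nagy and Pace \cite{KNP}, continuing \cite{Y1}, classified the nets whose Latin square is a group table. Other Latin squares do occur \cite{St,U}, and Theorem \ref{class} assumes no associativity.

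Section 3 proves Theorem \ref{main}. It also shows that, for any $\A$, the orders of the eigenvalues are powers of a single prime (Proposition \ref{oneprime}). The problem for general arrangements is not solved here; Remark \ref{open} says where the method stops.

\section{Classification of nets with a large quotient}

A \emph{$(3,q)$-net} is an arrangement $\A=\A_1\sqcup\A_2\sqcup\A_3$ with $|\A_i|=q$, such that a point lying on lines of two different classes lies on exactly one line of each class. As in \cite{DIM}, these $q^2$ points are called \emph{mixed}. They are the cells of a Latin square of order $q$.

For a set $X$ of lines, let $Q_X$ be the product of their equations. By Noether's theorem, $Q_{\A_1},Q_{\A_2},Q_{\A_3}$ are linearly dependent; see \cite{LY,Y1}.

Following \cite{KNP}, a net is \emph{algebraic} if its lines, seen as points of the dual plane, lie on a cubic. We say that it has \emph{tetrahedron type} if $q=2k$ and its classes are given by
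\[
(x_1^k-x_2^k)(x_3^k-x_4^k),\quad (x_1^k-x_3^k)(x_2^k-x_4^k),\quad (x_1^k-x_4^k)(x_2^k-x_3^k),
\]
for four linear forms $x_i$, any three of them independent.

\begin{definition}
A \emph{quotient of order $m$} of a $(3,q)$-net is a partition of each class into $m$ non-empty \emph{blocks} with the following property. For any two blocks $X,Y$ of different classes, the third lines through the points $L\cap L'$, with $L\in X$ and $L'\in Y$, all belong to one block $Z$. The quotient is \emph{proper} if $m<q$.
\end{definition}

The triples $(X,Y,Z)$ are the cells of a Latin square of order $m$, a homomorphic image of the original one. A line of $X$ gives a bijection $Y\to Z$, and similarly for the other classes. So all blocks have size $n=q/m$, and each cell is a $(3,n)$-net. Hence $Q_X,Q_Y,Q_Z$ are linearly dependent for every cell.

Let $W$ be the space of forms of degree $n$ spanned by the $3m$ polynomials $Q_X$. If $X\ne X'$ are blocks of one class and $Y$ is a block of another, then
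\begin{equation}\label{free}
Q_X,\ Q_{X'},\ Q_Y\quad\text{have no common zero in }\PP^2\C .
\end{equation}
Thus for $m\ge2$ the linear system $W$ has no base point, and $\dim W\ge3$.

\begin{theorem}\label{class}
A $(3,q)$-net with a proper quotient of order $m\ge9$ is algebraic or of tetrahedron type. If $m$ is odd, it is algebraic.
\end{theorem}

We first bound $\dim W$. The rescaling below, and the estimate of a rank by a Frobenius norm, come from the work of Dvir, Saraf and Wigderson on design matrices \cite{DSW}. For earlier bounds on the dimension of nets, see \cite{PY}.

\begin{lemma}\label{rank}
For any quotient of order $m\ge2$ one has $\dim W\le4$. If $\dim W=4$, then $m=2r$ is even, and $W$ has a basis $g_1,\dots,g_4$ in which the $Q_X$ are, up to scalars, the elements $g_i-\zeta g_j$ with $i<j$ and $\zeta^r=1$. The three classes then correspond to the partitions $12|34$, $13|24$, $14|23$.
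\end{lemma}

\begin{proof}
\emph{Step 1. Rescaling.} Each cell $\rho$ gives a relation $\sum_{X\in\rho}T_{\rho X}Q_X=0$ with three non-zero coefficients. These form an $m^2\times3m$ matrix $T$. Consider the function of $s\in\mathbb R^{3m}$ given by
\[
\sum_\rho\Big(\log\sum_{X\in\rho}|T_{\rho X}|^2e^{s_X}-\frac13\sum_{X\in\rho}s_X\Big).
\]
Each summand depends only on the differences of its three variables, is bounded below, and tends to infinity with those differences. So the function has a minimum point $s$. Multiply column $X$ by $e^{s_X/2}$, divide $Q_X$ by the same number, and normalize each row to have norm $1$. The vanishing of the gradient at $s$ says that every column now has squared norm $m/3$.

Thus $T^*T=\frac m3(I+N)$, where $N$ is Hermitian and $N_{XY}=0$ when $X,Y$ are in the same class. Two blocks of different classes lie in exactly one cell, so the Frobenius norm satisfies
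\begin{equation}\label{frob}
\|N\|^2=\frac9{m^2}\sum_\rho\Big(1-\sum_{X\in\rho}|T_{\rho X}|^4\Big)\le6 .
\end{equation}

\emph{Step 2. The bound.} Put $w=\dim W$. The map $\varphi\mapsto(\varphi(Q_X))_X$ embeds $W^*$ in $\ker T$. Let $P$ be the orthogonal projection onto its image, so that $NP=-P$. Write $P=P'+P''$, where $P'$ consists of the three diagonal submatrices given by the classes. The matrix $P'$ is positive semidefinite, with trace $w$ and rank at most $3w$. Hence $\|P'\|^2\ge w/3$ and $\|P''\|^2\le2w/3$. It follows that
\[
w=-\operatorname{tr}(NP'')\le\|N\|\,\|P''\|\le2\sqrt w,
\]
that is, $w\le4$.

\emph{Step 3. Equality.} Let $w=4$. Then equality holds in \eqref{frob}, so all non-zero entries of $T$ have squared modulus $1/3$. Also $P''=-\frac23N$. For $X,Y$ in different classes we get
\[
|N_{XY}|=\frac1m,\qquad |P_{XY}|=\frac2{3m},\qquad P_{XX}=-(NP)_{XX}=\frac4{3m}.
\]
Now $P$ is the Gram matrix of the $Q_X$ for a Hermitian inner product on $W$. After scaling this product, the $Q_X$ are unit vectors, and $|\langle Q_X,Q_Y\rangle|=1/2$ for different classes. Up to phases, the relation of a cell says that three unit vectors have sum zero. Their inner products have real part $-1/2$, hence equal $-1/2$.

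Let $\tau_X$ be the unitary reflection of order two with root $Q_X$. We have just shown that $\tau_X\tau_Y\tau_X=\tau_Z$ for each cell, taken in any order. So conjugation by $\tau_X$ exchanges the two classes not containing $X$. By the same relation, it preserves the class of $X$. Therefore the $\tau_X$ form one conjugacy class in the group $G$ that they generate, and $G$ maps onto $S_3$.

The roots span $W$ and their non-orthogonality graph is connected. So $G$ is irreducible, and an element preserving every root line is a scalar. Its determinant is $\pm1$, hence $G$ is finite.

By \cite{ST}, $G$ is $S_5$, one of $G_{28},\dots,G_{32}$, or some $G(r,p,4)$. The group $G_{28}=W(F_4)$ is not generated by one conjugacy class. The central quotients of $S_5,G_{29},G_{30},G_{31},G_{32}$ are
\[
S_5,\quad 2^4.S_5,\quad (A_5\times A_5).2,\quad 2^4.S_6,\quad PSp_4(3),
\]
and none of them maps onto $S_3$. In $G(r,p,4)$, a generating class of reflections must be the class of the $6r$ reflections with roots $g_i-\zeta g_j$. Thus $m=2r$. Orthogonal roots belong to the same class of the net, which gives the last assertion.
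\end{proof}

In the next lemma we pass to the dual plane. The net becomes a set of $3q$ points, and the mixed points become $q^2$ \emph{mixed lines}, each containing one point of each class. Assume $q\ge3$. A line then contains at most $q$ points of the net. Furthermore,
\begin{equation}\label{conic}
\text{every conic misses at least $q$ points of the net.}
\end{equation}
For a reducible conic this follows from the bound for lines. An irreducible conic misses a point of each mixed line, and each point lies on only $q$ mixed lines.

\begin{lemma}\label{clean}
If a cubic $\Gamma$ misses $\delta\le q/3-3$ points of a dual $(3,q)$-net, then $\delta=0$.
\end{lemma}

\begin{proof}
By \eqref{conic}, $\Gamma$ is reduced and has no mixed line as a component. No point of the net is singular on $\Gamma$, since each of the $q$ mixed lines through such a point would contain a point missed by $\Gamma$. We identify the smooth points of $\Gamma$ with their classes in $\operatorname{Pic}\Gamma$, which are distinct. Let $h$ be the class of a line.

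Let $A,B,C$ be the parts of the three classes lying on $\Gamma$, and put $u=q-\delta$. Fix $b\in B$ and $c\in C$. For at least $u$ points $a\in A$, the third point $c_a$ on the line $ab$ and the third point $b_a$ on the line $ac$ both lie on $\Gamma$. From $a+b+c_a=h=a+b_a+c$ we obtain $b_a-c_a=b-c$. So every element of the difference set $B-C$ has at least $u$ representations, and $|B-C|\le|B||C|/u$.

The number of elements common to its subsets $b-C$ and $B-c$ is therefore at least
\[
|B|+|C|-\frac{|B||C|}u=u-\frac{(|B|-u)(|C|-u)}u\ge u-\frac{\delta^2}u>\frac q2 .
\]
Hence more than $q/2$ pairs $(b',c')\in B\times C$ satisfy $b'+c'=b+c$. All the mixed lines $b'c'$ have the same residual intersection $a^*$ with $\Gamma$, namely the smooth point of class $h-b-c$.

If two of these lines share their point of the first class, that point is $a^*$. Otherwise one of these points lies on $\Gamma$, because $q/2>\delta$, and again it is $a^*$. In both cases $a^*$ belongs to the first class, so the point of the first class on $bc$ lies on $\Gamma$. Every point of the first class lies on some line $bc$ with $b\in B$ and $c\in C$, since $\delta<q$. Thus $\Gamma$ contains the first class, and by symmetry the other two.
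\end{proof}

The cubic will be found as a factor of a Wronskian. This Wronskian describes the three classical characteristic directions of a plane map. We count its integral lines in the way that \cite{PY} counts the invariant lines of a foliation.

\begin{proof}[Proof of Theorem \ref{class}]
Here $n\ge2$ and $3n-3\le q/3-3$. By Lemma \ref{rank} there are two cases, and only the first occurs for odd $m$.

\emph{Case (1): $\dim W=3$.} Choose affine coordinates in which every line of $\A$ has the form $y=\alpha x+\beta$. Let $f$ be the column formed by a basis of $W$, and put
\[
D=\partial_x+s\,\partial_y,\qquad \sigma=\det(f,Df,D^2f)\in\C[x,y,s].
\]
Then $\sigma$ has degree at most $3n-3$ in $(x,y)$ and at most $3$ in $s$. Say that a line $y=\alpha x+\beta$ \emph{solves} a polynomial $R$ if $R(x,\alpha x+\beta,\alpha)=0$ identically.

By the Wronskian criterion, a line solves $\sigma$ exactly when it is a component of a member of $W$. This holds for all lines of $\A$. The general member of $W$ is smooth of degree $n\ge2$, by Bertini's theorem. So the lines contained in members form a family of dimension at most one, and $\sigma\neq0$.

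The kernel of $D$ is $\C[s,y-sx]$. Hence the product of the irreducible factors of $\sigma$ killed by $D$, with their multiplicities, has the form $\Gamma(s,y-sx)$. Its degree in $s$ is the total degree $e$ of $\Gamma$, so $e\le3$. A line solves it exactly when $\Gamma(\alpha,\beta)=0$.

Let $R$ be any other irreducible factor, of degree $a$ in $(x,y)$ and $b\le3-e$ in $s$. The non-zero polynomial $DR$ has degrees at most $a-1$ and $b+1$, so it is coprime to $R$. A line solving $R$ also solves $DR$. If $b\ge1$, it is therefore a component of the resultant of $R$ and $DR$ with respect to $s$, a non-zero polynomial of degree at most $(2b+1)a$. If $b=0$, it is a component of $R$ itself. Summing over these factors, the number $\delta$ of dual points missed by $\Gamma$ satisfies
\[
\delta\le(7-2e)(3n-3)\le(7-2e)(q/3-3).
\]
For $e=0,1,2$ we know that $\delta\ge3q,\,2q,\,q$ respectively, and each of these contradicts the inequality. So $e=3$, and Lemma \ref{clean} shows that the net is algebraic.

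\emph{Case (2): $\dim W=4$.} Use the basis of Lemma \ref{rank}, with $r\ge5$. The pencil spanned by $g_i,g_j$ has no fixed component, and at least five of its members are unions of lines. It is composed with a pencil whose general member is irreducible, and the latter also has at least five such members. Yuzvinsky \cite{Y2} proved that a pencil of degree at least two with irreducible general member has at most four. So the latter is a pencil of lines, and $g_i,g_j$ have a common point $p_{ij}$ of multiplicity $n$.

For distinct $i,j,k$ we have $p_{ij}\ne p_{ik}$, since otherwise a mixed point would lie on several lines of one class. A form of degree $n$ with two points of multiplicity $n$ is the $n$-th power of a linear form. Thus $g_i=x_i^n$, and no three of the lines $x_i=0$ are concurrent. As $\prod_\zeta(g_i-\zeta g_j)=x_i^{rn}-x_j^{rn}$, the net has tetrahedron type.
\end{proof}

\begin{remark}
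Some lower bound on $m$ is necessary. Urz\'ua's nets realizing the quaternion group \cite{U} have a proper quotient of order $4$ and belong to neither family. We do not claim that $9$ is the best bound.
\end{remark}

\section{Nets and monodromy}

We begin by collecting the results to be used. Let $t_r$ be the number of points of multiplicity $r$ of $\A$. For a primitive $m$-th root of unity $\lambda$, let $e_m$ be the dimension of the $\lambda$-eigenspace of $H^1(F,\C)$. Then $e_1=d-1$. For $m\mid d$ we have $e_m=\dim H^1(M,\LL_\lambda)$, where $\LL_\lambda$ is the rank one local system with monodromy $\lambda$ around every line.

A \emph{cocycle} is a function $\eta:\A\to\F_3$ satisfying the following condition at each multiple point $p$. If $3$ divides the multiplicity of $p$, the values of $\eta$ on the lines through $p$ have sum zero; otherwise they are all equal. The space $Z$ of cocycles has dimension $\beta_3+1$ (see \cite{LY,PS2}), and by \cite{CO,PS1}
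\begin{equation}\label{modular}
e_3\le\beta_3 .
\end{equation}

Lower bounds come from pull-backs. A dominant morphism of smooth connected varieties has image of finite index on fundamental groups. It therefore induces an injection on $H^1$ with coefficients in any complex local system. Applied to the pencil of a net, this gives the known inequality $e_3\ge1$ of \cite{DP}.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{XYZ}}]\label{xyz}
Let $\A$ be essential and let $e_m\ne0$ for some $m>1$. Then $m\le5$ and
\[
\sum_{r\ge3,\ m\mid r}r^2t_r\ge d^2 .
\]
\end{theorem}

If $d\ge6$ and $t_d=t_{d-1}=t_{d-2}=0$, Hirzebruch's inequality \cite{H} states that $t_2+\frac34t_3\ge d+\sum_{r\ge5}(2r-9)t_r$. As in \cite{XYZ}, we combine it with $\sum r(r-1)t_r=d(d-1)$ to get
\begin{equation}\label{hirz}
\frac92t_3+12t_4+22t_5+\sum_{r\ge6}r^2t_r<d^2 .
\end{equation}

\begin{prop}\label{oneprime}
For an essential line arrangement, the orders of the eigenvalues of the monodromy on $H^1(F,\C)$ are powers of one prime. In particular, if $e_3\ne0$ then $e_m=0$ for $m\ne1,3$.
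\end{prop}

\begin{proof}
Put $S_\ell=\sum_{r\ge3,\,\ell\mid r}r^2t_r$. If the claim fails, Theorem \ref{xyz} gives distinct primes $\ell,\ell'\le5$ with $S_\ell\ge d^2$ and $S_{\ell'}\ge d^2$. One of them is $2$ or $5$, and a single point contributes less than $d^2$. So there are at least two points of multiplicity at least four. Then $d\ge7$, and every point is missed by at least three lines. Hence \eqref{hirz} applies and gives
\[
S_\ell+S_{\ell'}\le9t_3+16t_4+25t_5+2\sum_{r\ge6}r^2t_r<2d^2,
\]
a contradiction.
\end{proof}

The next lemma will control the points of multiplicity $6,9,12,\dots$.

\begin{lemma}\label{two}
Let $X,Y$ be disjoint sets of $n\ge1$ lines each. Suppose that every point lying on a line of $X$ and on a line of $Y$ lies on at least three lines of each set. Then all $2n$ lines are concurrent.
\end{lemma}

\begin{proof}
Clearly $n\ge3$. Suppose that the $d=2n$ lines are not concurrent. If some point $p$ were missed by only one or two lines, take one of these and a line of the other set through $p$. Their intersection would have multiplicity at most three, against the hypothesis. So \eqref{hirz} applies to $X\cup Y$. Let $x_p,y_p$ count the lines of $X,Y$ through $p$. Then
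\[
n^2=\sum_px_py_p\le\frac14\sum_{r\ge6}r^2t_r<\frac{d^2}4=n^2,
\]
which is absurd.
\end{proof}

We also need a classical fact. Take nine distinct points of $\PP^2\C$, not all collinear, indexed by $\F_3^2$ in such a way that affine lines give collinear triples. They are projectively equivalent to the flexes of the Fermat cubic, the \emph{Hesse configuration}. Its dual is the Ceva arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$, which has $e_3=2$; see \cite{PS2}.

Three parallel affine lines of the Hesse configuration form a triangle, equivalent to $xyz=0$. The side $z=0$ carries the three points $x^3+y^3=0$. This shows the following.

\medskip
\noindent$(*)$ \emph{The two vertices on a side of this triangle are the fixed points of the projectivity of that side which cyclically permutes its three points.}
\medskip

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z_0\subset Z$ be the space of cocycles which are constant on each class. The only condition on the three constants is that their sum is zero, so $\dim Z_0=2$. Thus $\beta_3=1+\dim Z/Z_0$.

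\emph{Step 1. Cocycles give quotients.} Let $\eta_1,\dots,\eta_k$ be cocycles independent modulo $Z_0$, where $k\ge1$. Put $V=\F_3^k$ and $c=(\eta_1,\dots,\eta_k):\A\to V$. The values of $c$ at a mixed point have sum zero. So the sets $I_i=c(\A_i)$ satisfy $I_3=-(I_1+y)$ for every $y\in I_2$, and likewise after permuting the indices.

It follows that the three sets have the same stabilizer $U$ under translation, and that each is a single coset of $U$. A non-zero linear form on $V$ vanishing on $U$ would give a non-trivial combination of the $\eta_j$ lying in $Z_0$. Hence $U=V$.

The fibers $\A_{i,x}=\A_i\cap c^{-1}(x)$ therefore form a quotient of order $3^k$, whose cells are given by $x+y+z=0$. Write $Q_{i,x}$ for their equations. Since the order is odd, Lemma \ref{rank} shows that the span $W$ has dimension $3$. As $W$ has no base point,
\begin{equation}\label{dep}
\text{three elements of $W$ with a common zero are dependent.}
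\end{equation}

\emph{Step 2. If $k=1$, then $Q_{i,0},Q_{i,1},Q_{i,2}$ are dependent for each $i$.} Suppose not. By \eqref{dep} they have no common zero. Let $p$ lie on $\mu_x>0$ lines of $\A_{i,x}$ and on $\mu_y>0$ lines of $\A_{i,y}$, where $x\ne y$. Then $p$ lies on no line of the third block. It lies on no line of another class either, as it is not a mixed point. The cocycle is not constant at $p$, so in $\F_3$
\[
\mu_x+\mu_y=0,\qquad x\mu_x+y\mu_y=0 .
\]
Thus $\mu_x$ and $\mu_y$ are multiples of $3$. By Lemma \ref{two}, the lines of any two of the three blocks are concurrent. Each block has at least three lines, so the three points of concurrency coincide. This is a common zero, a contradiction.

\emph{Step 3. If $\beta_3\ge2$, then \eqref{ceva} holds.} Apply Steps 1 and 2 to one cocycle outside $Z_0$, and read the index $i$ modulo $3$. The nine distinct points $[Q_{i,x}]$ span the plane $\PP(W)$. Every affine line of $\F_3^2$ gives a collinear triple: nine of these lines are the cells of the quotient, and the other three are covered by Step 2. So the points form a Hesse configuration. In a suitable basis $g_1,g_2,g_3$ of $W$ they are the $[g_i-\zeta g_j]$ with $\zeta^3=1$. After rescaling the basis we obtain \eqref{ceva}.

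\emph{Step 4. If \eqref{ceva} holds, then $e_3\ge2$.} The map $(g_1:g_2:g_3)$ is a finite endomorphism of $\PP^2\C$. It pulls back the divisor of the Ceva arrangement to the reduced divisor of $\A$. So it restricts to a dominant map of the complements, and it pulls back $\LL_\lambda$ to $\LL_\lambda$ for $\lambda^3=1$. The induced map on $H^1$ is injective, which gives $e_3\ge2$.

\emph{Step 5. One has $\beta_3\le2$.} Suppose not, and apply Step 1 with $k=2$. We claim that $Q_{i,x},Q_{i,y},Q_{i,-x-y}$ are dependent whenever $x\ne y$ in $V=\F_3^2$.

Choose a common zero $p$ of the first two. For $z\in V$ let $\mu(z)$ be the number of lines of $\A_{i,z}$ through $p$. Let $\varphi$ be a linear form on $V$ with $\varphi(x-y)\ne0$. By Step 2, applied to $\varphi\circ c$, the three polynomials
\[
R_j=\prod_{\varphi(z)=j}Q_{i,z},\qquad j\in\F_3,
\]
satisfy a linear relation, necessarily with non-zero coefficients. Two of them vanish at $p$, so all three do. Their least multiplicity at $p$ is attained at least twice. If it were attained exactly twice, two of the tangent cones would coincide, although they consist of different lines. So the three multiplicities are equal.

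This says that the Fourier transform of $\mu$ vanishes at every $\varphi$ with $\varphi(x-y)\ne0$. Hence $\mu$ is invariant under translation by $x-y$, and
\[
\mu(-x-y)=\mu(2x-y)=\mu(x)>0 .
\]
The claim now follows from \eqref{dep}.

For $x\in V$, let $\Lambda_x\subset\PP(W)$ be the line through $[Q_{1,x}]$, $[Q_{2,x}]$ and $[Q_{3,x}]$. For $y\ne x$, consider the nine points $[Q_{i,z}]$ with $z\in\{x,y,-x-y\}$. They are not all collinear, by \eqref{free}. By the claim they form a Hesse configuration, in which $\Lambda_x,\Lambda_y,\Lambda_{-x-y}$ is a triangle of parallel lines. By $(*)$, its two vertices on $\Lambda_x$ do not depend on $y$.

The eight lines other than $\Lambda_x$ thus fall into four pairs, and each pair has exactly one line through each of these two vertices. So each of the nine lines contains exactly two intersection points of the family, and each such point lies on exactly five lines. The number of these points would be $18/5$, which is absurd.

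\emph{Step 6. Conclusion.} If $\beta_3=1$, then $e_3\ge1$ and \eqref{modular} give $e_3=1$, and Step 4 rules out \eqref{ceva}. If $\beta_3=2$, Steps 3 and 4 and \eqref{modular} give \eqref{ceva} and $e_3=2$. In both cases Proposition \ref{oneprime} excludes all eigenvalues of order different from $1$ and $3$.
\end{proof}

\begin{remark}
The final remark of \cite{DIM} compares $e_3$ with the generic value $1$ of $\dim H^1$ on the component of the characteristic variety given by the pencil. It notes that the two differ for the Ceva arrangement. Theorem \ref{main} shows that, among $3$-nets, they differ exactly for the pull-backs \eqref{ceva} of that arrangement.
\end{remark}

\begin{remark}\label{open}
Let $\A$ be any essential arrangement of reduced pencil type, that is, $Q=Q_1Q_2(Q_1+Q_2)$, where the base points need not be simple. The pencil still gives $e_3\ge1$. So Proposition \ref{oneprime} yields
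\[
\Delta_\A(t)=(t-1)^{d-1}(t^2+t+1)^{e_3},\qquad 1\le e_3\le\beta_3 .
\]
This determines $\Delta_\A$ when $\beta_3=1$. If there are multiple base points, a further cocycle need not define a quotient as in Step 1. We do not know whether $e_3=\beta_3$ always holds in that case.
\end{remark}

\end{document}
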